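# On the singular values of graph matrices of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Potechin asked for an analogue of Wigner's law for graph matrices, and found one for the Z and multi-Z shapes. We answer their question for every shape, and every finite linear combination of shapes, on $G(n,p)$ with $p$ fixed. In general the answer is a staircase of laws. There are computable half-integers $\gamma_0\ge\gamma_1\ge\cdots$ such that the $i$-th singular value is $n^{\gamma_k+o(1)}$ for $n^{k-1}\ll i\ll n^k$. Whenever $\gamma_k>\gamma_{k+1}$, the singular values of order $n^{\gamma_k}$ have a nonzero limit law, whose moments follow from a Wick rule for shapes. In particular, the rank is always of the order of an integer power of $n$. We compute the laws for several families of shapes.

*MSC2020:* Primary 60B20; secondary 05C80, 46L54.

*Keywords:* Graph matrix, Hoeffding decomposition, limiting spectral distribution, vertex separator.

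## 1. Introduction

Matrices whose entries are polynomials in the edges of a random graph are basic objects in average-case complexity. They occur as moment matrices in sum-of-squares lower bounds and as noise terms of spectral algorithms. If such a matrix is equivariant under relabelling of the vertices, its Hoeffding decomposition is a linear combination of *graph matrices* $M_\alpha$. Each of these is specified by a small graph $\alpha$, its *shape*.

For a matrix $X$ with singular values $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$, padded with zeros, put
$$\nu_k(X)=n^{-k}\sum_{i:\ \sigma_i(X)>0}\delta_{\sigma_i(X)} .$$
If $X$ has about $n^k$ rows and columns, this is the usual empirical distribution without its atom at zero. If $X$ is larger, it describes the singular values with index of order $n^k$.

The norm of a graph matrix is well understood. Ahn, Medarametla and Potechin (2016) determined it up to logarithms in terms of the minimum vertex separator of the shape. Bandeira et al. (2025) derived such bounds from general chaos inequalities, and Xu et al. (2026) found the exact power of the logarithm.

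Much less is known about the spectrum. Cai and Potechin (2020) asked for its limit, and they solved the Z and multi-Z shapes (see also Cai and Potechin, 2022). Semicircular behaviour of special families is central to recent work on ellipsoid fitting (de la Cerda et al., 2026) and on the Lovász number (Potechin and Xu, 2026). Scalar and vector graph polynomials were treated by Janson (1994) and by Jones and Pesenti (2024). Mixed moments of $n\times n$ graph polynomials of Wigner matrices belong to the traffic theory of Male (2011). Table 1 places our results among those on graph matrices.

**Table 1.** Results on graph matrices.

| | Order of the norm | Law at the scale of the norm | Laws at smaller scales |
|---|---|---|---|
| Multi-Z shapes | Ahn et al. (2016) | Cai and Potechin (2020, 2022) | Not needed |
| Any shape | Ahn et al. (2016), Xu et al. (2026) | Theorem 3.1 | Theorem 3.2 |
| Any linear combination | Theorem 3.2, up to $n^{o(1)}$ | Theorem 3.2 | Theorem 3.2 |

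The trace method meets two obstacles for a general shape. First, if the minimum separator is smaller than both boundaries, high traces see only a vanishing fraction of the singular values. The others live at smaller scales. Second, even at the scale of the norm, the moments may grow too fast for Carleman's criterion.

We overcome the first obstacle by reducing the matrix modulo matrices of low rank. For the second, we show that the limiting algebra of shapes is generated by elements with exponential tails.

Two of our tools are borrowed. Factoring a shape at a minimum separator, at the cost of intersection terms, comes from Barak et al. (2019). Discarding Hoeffding components of small Frobenius norm through a Lévy distance bound is familiar from Kendall's rank correlation matrix (Bandeira, Lodhia and Rigollet, 2017; Li, Wang and Wang, 2021). A comparable separation of scales is known for inner-product kernel matrices (Lu and Yau, 2022).

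Section 2 defines graph matrices and gives the rules for multiplying and reducing them. Section 3 states the limit theorems, and Section 4 computes examples. The longer proofs are in the Appendix.

## 2. Background on graph matrices

### 2.1. Shapes

Fix $p\in(0,1)$ and let $G=G(n,p)$. The variables $\chi_{ij}=(1_{\{ij\in G\}}-p)/\sqrt{p(1-p)}$ are centred and satisfy
$$\chi_{ij}^2=1+\theta\chi_{ij},\qquad \theta=(1-2p)/\sqrt{p(1-p)} .$$
We write $(n)_j=n(n-1)\cdots(n-j+1)$.

A *shape of type* $(a,b)$ is a finite simple graph $\alpha$ with an ordered $a$-tuple $U_\alpha$ and an ordered $b$-tuple $V_\alpha$ of vertices, its left and right *boundaries*. Each tuple has distinct entries, but the two may overlap or be empty. The other vertices are *interior*. We assume that no interior vertex is isolated, since such a vertex would only contribute a scalar factor.

Isomorphisms of shapes respect the boundaries entry by entry, and we identify isomorphic shapes. Write $v(\alpha)$ for the number of vertices, $\operatorname{aut}(\alpha)$ for the number of automorphisms, and $\alpha^T$ for the shape with the boundaries exchanged. A component without boundary vertices is *floating*. A shape without floating components is *grounded*.

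The graph matrix has rows and columns indexed by $a$-tuples $I$ and $b$-tuples $J$ of distinct elements of $[n]$, and
$$M_\alpha(I,J)=\sum_{\psi}\ \prod_{uw\in E(\alpha)}\chi_{\psi(u)\psi(w)} .$$
The sum is over injections $\psi$ from the vertices of $\alpha$ to $[n]$ with $\psi(U_\alpha)=I$ and $\psi(V_\alpha)=J$. Products of the $\chi_{ij}$ over distinct edge sets are orthonormal, so
$$\mathbb E\operatorname{tr}(M_\alpha M_\beta^T)=1_{\{\alpha=\beta\}}\operatorname{aut}(\alpha)\,(n)_{v(\alpha)} .\tag{2.1}$$

A *separator* is a vertex set meeting every path from $U_\alpha$ to $V_\alpha$, including paths of length zero. Let $s(\alpha)$ be the minimum size of a separator. By Menger's theorem, this is also the maximum number of disjoint such paths. We normalize by
$$m_\alpha=n^{-(v(\alpha)-s(\alpha))/2}M_\alpha .$$

A *cut* is a partition $(L,S,R)$ of the vertices with no edge between $L$ and $R$ and with $U_\alpha\cap R=V_\alpha\cap L=\emptyset$. Every separator is the middle set of a cut. After ordering $S$, a cut splits $\alpha$ into two shapes. The *left part* $\lambda$ is induced on $L\cup S$ and has boundaries $U_\alpha,S$. The *right part* $\rho$ has vertex set $S\cup R$, the remaining edges, and boundaries $S,V_\alpha$. If $|S|=s(\alpha)$, then $s(\lambda)=s(\rho)=s(\alpha)$. Both parts are grounded if $\alpha$ is.

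### 2.2. Hoeffding decomposition of a product

Let $\beta$ and $\alpha$ have types $(a,b)$ and $(b,c)$. A *gluing* of $\beta$ with $\alpha$ consists of two choices.

- A partial bijection between their vertices that matches $V_\beta$ with $U_\alpha$ entry by entry. Matched vertices are identified and called *shared*. Edges that then lie in both shapes are *doubled*.
- A set $K$ of doubled edges, which are kept as single edges. The other doubled edges are deleted.

Give the resulting graph the boundaries $U_\beta,V_\alpha$. Let $Z$ be its set of isolated interior vertices, all of which are shared. Let $S$ be the set of the other shared vertices. Removing $Z$ leaves a shape $\tau$, with
$$v(\tau)=v(\beta)+v(\alpha)-2|Z|-|S| .$$
Sorting pairs of injections by their coincidences and expanding each $\chi_{ij}^2$ gives
$$M_\beta M_\alpha=\sum_{\text{gluings}}\theta^{|K|}\,(n-v(\tau))_{|Z|}\,M_\tau .\tag{2.2}$$
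In particular, the two parts of a cut of $\alpha$ satisfy
$$M_\lambda M_\rho=M_\alpha+\sum_{v(\tau)<v(\alpha)}c_\tau(n)M_\tau ,\tag{2.3}$$
where the $c_\tau$ are polynomials.

### 2.3. Preliminary results

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The first estimate is known (Ahn et al., 2016). We include a proof because its equality case is needed later.

**Proposition 2.1.** *For every shape $\alpha$ and integer $q\ge1$, we have $\mathbb E\operatorname{tr}(m_\alpha m_\alpha^T)^q=O(n^{s(\alpha)})$. Hence $\|m_\alpha\|=O_P(n^\varepsilon)$ for every $\varepsilon>0$.*

Fix a *level* $k\ge0$. Let $\mathcal W_k$ consist of the finite real combinations $x=\sum x_\alpha\alpha$ of shapes of a common type with $s(\alpha)=k$. Put
$$m(x)=\sum x_\alpha m_\alpha,\qquad |x|^2=\sum\operatorname{aut}(\alpha)\,x_\alpha^2 .$$
Call $x$ grounded if all its shapes are. For type $(k,k)$, let $\varphi(x)$ be the coefficient of the *identity shape*, which has $k$ vertices, no edges and $U=V$.

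A gluing of two shapes in $\mathcal W_k$ is *tight* if $|S|=k$. The *Wick product* is the bilinear extension of
$$\beta*\alpha=\sum_{\text{tight gluings}}\theta^{|K|}\,\tau .\tag{2.4}$$
Repeated products are taken from left to right.

For random matrices put $\|X\|_r=(n^{-k}\,\mathbb E\sum_i\sigma_i(X)^r)^{1/r}$. Write $X\approx X'$ if $\|X-X'\|_r\to0$ for all $r\ge2$.

**Proposition 2.2.** *Let $x,y\in\mathcal W_k$ have composable types.*

1. *The product $x*y$ lies in $\mathcal W_k$, and it is grounded if $x$ and $y$ are.*
2. *We have $m(x)m(y)\approx m(x*y)$ and $\|m(x)\|_2\to|x|$.*
3. *If $x$ is grounded of type $(k,k)$, then $n^{-k}\operatorname{tr}m(x)\to\varphi(x)$ in $L^2$.*

From now on we study a finite sum
$$M=\sum_\alpha c_\alpha(n)M_\alpha\tag{2.5}$$
of shapes of type $(a,b)$, whose coefficients are rational functions of $\sqrt n$.

**Proposition 2.3.** *For each $0\le k\le\min(a,b)$, a finite procedure gives*
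$$M=\sum_{s(\beta)\ge k}c'_\beta(n)M_\beta+R_k,\qquad \operatorname{rank}R_k=O(n^{k-1}),\quad R_0=0,\tag{2.6}$$
*where the $c'_\beta$ are rational functions of $\sqrt n$.*

*Proof.* If a shape $\alpha$ in the sum has $s(\alpha)<k$, cut it at a minimum separator. Then $M_\lambda M_\rho$ has rank at most $n^{k-1}$. By (2.3), it differs from $M_\alpha$ by shapes with fewer vertices. Move the product into $R_k$ and repeat. ∎

## 3. Limiting spectral distribution of graph matrices

We use a Lévy distance between finite measures on $(0,\infty)$. Let $d(\nu,\nu')$ be the infimum of all $\varepsilon>0$ such that, for every $t\ge\varepsilon$,
$$\nu(t+\varepsilon,\infty)\le\nu'(t,\infty)+\varepsilon\quad\text{and}\quad\nu'(t+\varepsilon,\infty)\le\nu(t,\infty)+\varepsilon .$$
Convergence in $d$ means that the tails $\nu(t,\infty)$ converge at every continuity point $t>0$ of the limit.

If $R$ has at most $\varepsilon n^k$ singular values above $\varepsilon$, Weyl's inequality gives $d(\nu_k(X),\nu_k(X+R))\le\varepsilon$. Therefore
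$$d\big(\nu_k(X),\nu_k(X+R)\big)\le\min\Big\{n^{-k}\operatorname{rank}R,\ \|R\|,\ \big(n^{-k}\|R\|_F^2\big)^{1/3}\Big\}.\tag{3.1}$$
For symmetric $X$, let $\nu_k^\pm(X)$ be the measures $\nu_k$ of its positive and negative parts. They also satisfy (3.1) when $R$ is symmetric.

Floating components make the limit random. View a connected graph $H$ with at least one edge as a shape of type $(0,0)$. Let the $\xi_H$ be independent $N(0,\operatorname{aut}(H))$ variables, and let $\mathrm{He}^H_j$ be the monic orthogonal polynomials of $\xi_H$. For $x\in\mathcal W_k$, define the grounded element $x(\xi)$ as follows. In each shape and for each $H$, replace the $j$ floating copies of $H$ by the scalar factor $\mathrm{He}^H_j(\xi_H)$.

We first treat a single level.

**Theorem 3.1.** *Let $x\in\mathcal W_k$ have any type.*

1. *If $x$ is grounded, then $\nu_k(m(x))$ converges in probability to a deterministic finite measure $\mu_x$ on $(0,\infty)$. Its moments are*
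$$\int t^{2q}\,d\mu_x(t)=\big|\,\underbrace{x*x^T*x*\cdots}_{q\text{ factors}}\,\big|^2,\qquad q\ge1.\tag{3.2}$$
2. *In general, $\nu_k(m(x))$ converges in distribution to $\mu_{x(\xi)}$. This measure is almost surely nonzero if $x\neq0$.*

*If $x=x^T$, then $\nu_k^\pm(m(x))$ converge in the same sense.*

No moment growth condition is imposed. For example, let $U=V=(u)$ and join $u$ to three interior leaves. Then $\mu_\alpha$ is the law of $|g^3-3g|$ with $g$ standard normal, and Carleman's criterion fails. In such cases the proof identifies $\mu_x$ through polynomial approximation.

We now define the exponents of $M$. Take a decomposition (2.6) at level $k$. For each nonzero coefficient write $c'_\beta(n)\sim b_\beta n^{e_\beta}$, and set
$$w(\beta)=e_\beta+\tfrac12\big(v(\beta)-s(\beta)\big),\qquad \gamma_k=\max_\beta w(\beta),\qquad x_k=\sum_{s(\beta)=k,\ w(\beta)=\gamma_k}b_\beta\,\beta .\tag{3.3}$$
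Put $\gamma_k=-\infty$ if the sum in (2.6) is empty or $k>\min(a,b)$.

**Theorem 3.2.** *Let $M$ be as in (2.5). The numbers $\gamma_k\in\frac12\mathbb Z\cup\{-\infty\}$ do not depend on the decomposition, and they are nonincreasing in $k$.*

1. *In probability, $\log\|M\|/\log n\to\gamma_0$. If $1\le k\le\min(a,b)$ and $i=i(n)$ satisfies $i/n^{k-1}\to\infty$ and $i/n^k\to0$, then*
$$\frac{\log\sigma_i(M)}{\log n}\longrightarrow\gamma_k\quad\text{in probability}.$$
2. *If $\gamma_k>\gamma_{k+1}$, then $x_k\ne0$ and*
$$\nu_k\big(n^{-\gamma_k}M\big)\longrightarrow\mu_{x_k(\xi)}\quad\text{in distribution}.$$
*The limit is almost surely nonzero. It is deterministic if $x_k$ is grounded.*
3. *If $\gamma_k>\gamma_{k+1}$ and $M$ is symmetric, then $\nu_k^\pm(n^{-\gamma_k}M)$ also converge in distribution.*

**Corollary 3.3.**

1. *For $M=M_\alpha$ and $s=s(\alpha)$, we have $\gamma_0=\cdots=\gamma_s=(v(\alpha)-s)/2>\gamma_{s+1}$ and $x_s=\alpha$.*
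2. *For $M$ as in (2.5), let $k$ be the largest index with $\gamma_k>-\infty$, if there is one. Then $n^{-k}\operatorname{rank}M$ is bounded, and it is bounded away from zero in probability.*

Every step of the staircase can occur. The edgeless shape with two disjoint boundaries of size $a$ gives the disjointness matrix of $a$-tuples. The classical spectrum of the Kneser graph shows that $\gamma_k=a-k$ for $0\le k\le a$.

**Remark 3.4.** The shapes and $p$ are fixed throughout. At the last level $k=\min(a,b)$, the limit can have mass less than one. The remaining singular values are $o(n^{\gamma_k})$, and we do not analyse them further. Nor do we address the circular law for nonsymmetric graph matrices, about which Cai and Potechin (2020) also ask.

## 4. Explicit laws

### 4.1. Irreducible shapes

A grounded shape of type $(k,k)$ with $s(\alpha)=k$ is *irreducible* if every cut with $|S|=k$ has $L=\emptyset$ or $R=\emptyset$. These shapes generate the limiting algebra in the proof of Theorem 3.1. Those with disjoint, edgeless boundaries follow the Marchenko–Pastur law, with a ratio set by their symmetries.

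**Proposition 4.1.** *Let $k\ge1$, and let $\alpha$ be irreducible with disjoint boundaries and no edge inside a boundary. Put $g=\operatorname{aut}(\alpha)$. Let $g_U$ count the graph automorphisms that fix $V_\alpha$ pointwise and $U_\alpha$ as a set, and define $g_V$ symmetrically. With $t_\pm=|\sqrt{g_U}\pm\sqrt{g_V}|$,*
$$d\mu_\alpha(t)=\frac{g}{\pi g_Ug_V\,t}\sqrt{(t_+^2-t^2)(t^2-t_-^2)}\;dt,\qquad t_-<t<t_+ .$$

A shape without symmetries thus gives the quarter-circle law. For $K_{k,k}$ we have $g=1$ and $g_U=g_V=k!$.

### 4.2. Bipartite shapes with a unique perfect matching

Let $\alpha$ consist of the disjoint boundaries $(u_1,\dots,u_k)$ and $(v_1,\dots,v_k)$, with all edges running between them. Suppose that $\{u_iv_i\}$ is its only perfect matching. The relations $j\preceq i$, for $u_iv_j\in E(\alpha)$, then generate a partial order $P$ on $[k]$. Every finite partial order arises in this way. Let $NC(q)$ be the lattice of noncrossing partitions of $[q]$.

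**Proposition 4.2.** *For $p=1/2$, the measure $\mu_\alpha$ has compact support, and $\int t^{2q}\,d\mu_\alpha$ is the number of order-preserving maps $P\to NC(q)$.*

When $P$ is a chain, these are the Fuss–Catalan moments of Cai and Potechin. Counts of the same kind appear for random tensor networks (Fitter, Loulidi and Nechita, 2024; Hu and Nechita, 2025).

### 4.3. A shape with two steps

Let $\alpha$ be the star with one interior centre and four leaves, two in each boundary. Its matrix is symmetric, of order $n(n-1)$, and $s(\alpha)=1$.

**Proposition 4.3.** *For $p=1/2$, this shape has $\gamma_1=2$ and $\gamma_2=1$. The measure $\nu_1(n^{-2}M_\alpha)$ converges to $\delta_1$. The empirical eigenvalue distribution of $n^{-1}M_\alpha$ converges in probability to*
$$\tfrac12\,\delta_0+\tfrac12\,\mathrm{Law}\big(2(1-\zeta_1^2-\zeta_2^2)\big),$$
*where $\zeta_1,\zeta_2$ are independent standard semicircular variables.*

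The bulk of this spectrum contributes nothing to the leading order of any trace $\operatorname{tr}(M_\alpha M_\alpha^T)^q$.

## Appendix

### A1. Proof of Proposition 2.1

Write $v=v(\alpha)$ and $s=s(\alpha)$. Expand $\operatorname{tr}(M_\alpha M_\alpha^T)^q$ over labellings of $2q$ blocks, which are alternately copies of $\alpha$ and $\alpha^T$. Labels are distinct within each block. The right boundary of each block carries the same labels as the left boundary of the next, cyclically.

A labelling has zero expectation unless every labelled edge occurs in at least two blocks. In that case every label also occurs in at least two blocks.

For $1<t<2q$, let $S_t$ be the set of vertices of block $t$ whose label occurs both in an earlier and in a later block. We claim that $S_t$ is a separator of that block. On a path from the left to the right boundary, take the first vertex whose label occurs later. If it starts the path, its label also occurs earlier. Otherwise the preceding edge does not occur later, so it occurs earlier. In both cases the vertex lies in $S_t$.

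A label occurring in $r$ blocks is counted in exactly $r-2$ of the sets $S_t$. If there are $N$ labels in all, then
$$2qv=2N+\sum_{1<t<2q}|S_t|\ \ge\ 2N+(2q-2)s .\tag{A.1}$$
Thus $N\le q(v-s)+s$. There are finitely many coincidence patterns, each with bounded expectation, so the trace bound follows. Markov's inequality with large $q$ gives the norm bound. ∎

### A2. Proof of Proposition 2.2

Consider a gluing of shapes $\beta,\alpha$ with $s(\beta)=s(\alpha)=k$. Take $k$ disjoint paths in $\beta$ from $U_\beta$ to $V_\beta$, and stop each at its first shared vertex. That vertex either lies in $U_\beta$ or is reached by an edge that is not doubled. It therefore belongs to $S$, and $|S|\ge k$. In the same way, $\alpha$ contains $k$ disjoint paths from $S$ to $V_\alpha$ whose other vertices are unshared.

If $|S|=k$, these two families join into $k$ disjoint paths across $\tau$. The set $S$ separates $\tau$, so $s(\tau)=k$.

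Suppose also that both factors are grounded. From an unshared vertex, follow a path in its own factor towards the boundary of that factor. Along surviving edges, it reaches either the boundary of $\tau$ or a vertex of $S$. Every vertex of $S$ lies on one of the $k$ paths, so $\tau$ is grounded. This proves part 1.

By (2.1), the contribution of a gluing to $m_\beta m_\alpha$ has squared $\|\cdot\|_2$-norm of order at most
$$n^{-k}\,n^{-(v(\beta)+v(\alpha)-2k)}\,n^{2|Z|}\,n^{v(\tau)}=n^{k-|S|} .$$
A tight gluing contributes $\theta^{|K|}(1+O(1/n))\,m_\tau$. Hence $\|m_\beta m_\alpha-m(\beta*\alpha)\|_2\to0$.

This difference is bounded in every $\|\cdot\|_r$ with $r\ge2$, by Proposition 2.1 and Hölder's inequality. By interpolation it tends to zero in each of these norms. The limit of $\|m(x)\|_2$ follows from (2.1), which proves part 2.

For part 3, let $\alpha$ be grounded of type $(k,k)$ and different from the identity shape. If $U_\alpha\ne V_\alpha$ as tuples, then $\operatorname{tr}M_\alpha=0$. Otherwise $\alpha$ has $h\le k-1$ isolated vertices. Deleting them and forgetting the boundary gives a shape $\alpha^\circ$ of type $(0,0)$, and $\operatorname{tr}M_\alpha=O(n^h)M_{\alpha^\circ}$. By (2.1),
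$$\mathbb E\,(n^{-k}\operatorname{tr}m_\alpha)^2=O(n^{h-k})\to0 .$$
The identity shape has normalized trace $(n)_k/n^k\to1$. ∎

### A3. Proof of Theorem 3.1

Let $\mathcal A$ be the complex span of the grounded shapes of type $(k,k)$ with $s=k$. There are four steps.

- *Step 1:* $\mathcal A$ has generators with exponential tails.
- *Step 2:* The associated matrices admit a continuous functional calculus.
- *Step 3:* Grounded elements of any type reduce to matrices over $\mathcal A$.
- *Step 4:* Floating components are replaced by Gaussian scalars.

#### A3.1. Generators

If a grounded shape $\alpha$ is cut at a minimum separator, then
$$\lambda*\rho=\alpha+(\text{grounded shapes with fewer vertices}).\tag{A.2}$$
For a reducible shape in $\mathcal A$, both parts can be chosen with fewer vertices than $\alpha$. By induction and Proposition 2.2, each $m(x)$ with $x\in\mathcal A$ is $\approx$ a polynomial in the matrices of irreducible shapes.

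Let $\beta$ be a shape in $\mathcal A$. For a vertex set $Z$ disjoint from $U_\beta$, put
$$\partial Z=(N(Z)\cup V_\beta)\setminus Z,$$
where $N(Z)$ is the set of neighbours of $Z$. This set is a separator, so $|\partial Z|\ge k$. An *end* of $\beta$ is a set that is minimal among the nonempty $Z$ with $|\partial Z|=k$.

**Lemma A.1.** *Distinct ends of $\beta$ are disjoint. If $\alpha$ is irreducible, then a tight gluing of $\beta$ with $\alpha$ is of one of two kinds:*

1. *only $V_\beta=U_\alpha$ is shared;*
2. *all vertices of $\alpha$ are shared, $Z$ is an end of $\beta$, and $S=\partial Z=V_\alpha$.*

*Proof.* The function $|\partial Z|=|Z\cup N(Z)\cup V_\beta|-|Z|$ is submodular. For ends $Z,Z'$ this gives
$$|\partial(Z\cap Z')|\le2k-|\partial(Z\cup Z')|\le k .$$
By minimality, either $Z\cap Z'=\emptyset$ or $Z=Z'$.

In a tight gluing, all edges at $Z$ are doubled. So $(Z,S,R)$ is a cut of $\alpha$, where $R$ is the set of its unshared vertices. If $Z=\emptyset$, only $k$ vertices are shared, which is the first case.

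Otherwise $R=\emptyset$ by irreducibility. Then $V_\alpha\subseteq S$ and $\partial Z\subseteq S$, and all three sets have size $k$. Let $\emptyset\neq L\subseteq Z$ satisfy $|\partial L|=k$. The edges of $\beta$ at $L$ are those of $\alpha$, and $V_\beta=U_\alpha$. Hence $L$ and $\partial L$ are the first two sets of a cut of $\alpha$. Its third set has $|Z|-|L|$ vertices, so irreducibility forces $L=Z$. ∎

The shape $\beta$ has at most $v(\beta)$ ends, and the edges of $K$ lie inside $S$. So there are at most $2^{k^2}(1+v(\alpha)!\,v(\beta))$ tight gluings of $\beta$ with an irreducible $\alpha$.

Let $y=\alpha+\alpha^T$ or $y=\mathrm i(\alpha-\alpha^T)$. The $j$-th Wick power of $y$ involves only shapes with at most $jv(\alpha)$ vertices. Multiplying it by $y$ increases the sum of the absolute values of the coefficients by a factor $O(j)$ at most. Therefore
$$|\varphi(y^{*j})|\le C^jj!\,,\qquad j\ge1.\tag{A.3}$$

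#### A3.2. Functional calculus

We call a sequence of random matrices $X$ a *limit* of a family if, for every $r\ge2$ and $\varepsilon>0$, some member $X'$ of the family has $\limsup_n\|X-X'\|_r<\varepsilon$. Let $\mathcal C_D$ be the set of limits of $D\times D$ block matrices with blocks $m(x)$, $x\in\mathcal A$.

By Hölder's inequality and Proposition 2.2, $\mathcal C_D$ is a unital $*$-algebra closed under limits. For each $X\in\mathcal C_D$, the trace $n^{-k}\operatorname{tr}X$ converges in $L^1$ to a constant.

**Lemma A.2.** *If $Y\in\mathcal C_D$ is Hermitian and $f$ is continuous with polynomial growth, then $f(Y)\in\mathcal C_D$.*

*Proof.* First let $Y=m(y)$, with $y$ as in (A.3). The moments of its expected eigenvalue distribution converge to $\varphi(y^{*j})$. So that distribution converges, weakly and with all moments, to a measure $\eta$ with a finite exponential moment.

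Polynomials are dense in $L^r(\eta)$ for $r<\infty$. Indeed, if $h$ in the dual space annihilates them, the Fourier transform of $h\,d\eta$ is analytic in a strip, with all derivatives zero at the origin. Thus $h=0$.

For bounded continuous $f$ and a polynomial $Q$, we have
$$\|f(Y)-Q(Y)\|_r^r\to\int|f-Q|^r\,d\eta .$$
Hence $f(Y)\in\mathcal C_1$. Taking $f$ to be the truncation at $\pm T$ and letting $T\to\infty$, we see that $Y$ is a limit of elements of $\mathcal C_1$ with uniformly bounded operator norm. By Step 1 and Hölder's inequality, every element of $\mathcal C_D$ is then a limit of such bounded elements of $\mathcal C_D$.

Now let $Y\in\mathcal C_D$ be any Hermitian element, and approximate it by bounded Hermitian $Y'\in\mathcal C_D$. The Weierstrass theorem gives $(Y'\pm\mathrm i)^{-1}\in\mathcal C_D$. The resolvent identity gives
$$\|(Y\pm\mathrm i)^{-1}-(Y'\pm\mathrm i)^{-1}\|_r\le\|Y-Y'\|_r ,$$
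so $(Y\pm\mathrm i)^{-1}\in\mathcal C_D$. By the Stone–Weierstrass theorem, $f(Y)\in\mathcal C_D$ for all $f\in C_0(\mathbb R)$. Since $\limsup_n\|Y\|_r<\infty$ for every $r$, a cutoff extends this to $f$ of polynomial growth. ∎

Consequently, for Hermitian $Y\in\mathcal C_D$, the measure $n^{-k}\sum_i\delta_{\lambda_i(Y)}$ converges weakly in probability to a deterministic measure of mass $D$. Its expected moments converge to the moments of that measure.

#### A3.3. Grounded elements

Let $x\in\mathcal W_k$ be grounded of type $(a,b)$. By (A.2) and induction on the number of vertices,
$$x=\sum_{i=1}^D\lambda_i*\rho_i ,$$
with grounded $\lambda_i,\rho_i\in\mathcal W_k$ of types $(a,k)$ and $(k,b)$. Hence $m(x)\approx AB$, where $A$ is the block row $(m(\lambda_i))$ and $B$ is the block column $(m(\rho_i))$.

By Proposition 2.2, both $A^TA$ and $BB^T$ lie in $\mathcal C_D$. By Lemma A.2, so does
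$$Y=\big((A^TA)^{1/2}\,BB^T\,(A^TA)^{1/2}\big)^{1/2}.$$
The nonzero eigenvalues of $Y$ are the nonzero singular values of $AB$. Let $\mu_x$ be the restriction to $(0,\infty)$ of the limit measure of $Y$. Then $\nu_k(m(x))\to\mu_x$ in probability, by (3.1).

Moreover,
$$\int t^{2q}\,d\mu_x=\lim\|AB\|_{2q}^{2q}=\lim\|m(x)\|_{2q}^{2q}=\lim\big\|m(x)m(x)^Tm(x)\cdots\big\|_2^2 ,$$
where the last product has $q$ factors. Proposition 2.2 now gives (3.2).

If $x=x^T$, then $m(x)\approx\frac12(AB+B^TA^T)=CJC^T$, where
$$C=(A,\ B^T),\qquad J=\tfrac12\begin{pmatrix}0&I\\ I&0\end{pmatrix}.$$
The nonzero eigenvalues of $CJC^T$ are those of $(C^TC)^{1/2}J(C^TC)^{1/2}\in\mathcal C_{2D}$. This proves the convergence of $\nu_k^\pm$.

#### A3.4. Floating components

Put $\xi_H^{(n)}=n^{-v(H)/2}M_H$. We use the following theorem of Janson (1994). For finitely many nonisomorphic connected graphs $H$, each with an edge, the variables $\xi_H^{(n)}$ converge jointly in distribution to the independent Gaussians $\xi_H$.

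Let $s(\beta)=k$. Expand $\xi_H^{(n)}m_\beta$ as in (2.2), now with no prescribed identifications. The count of Section A2 shows that each term has squared $\|\cdot\|_2$-norm $O(n^{-|S|})$.

Since $H$ is connected, $S=\emptyset$ occurs in only two ways. Either $H$ is disjoint from $\beta$, or it cancels a floating copy of itself. If $\beta$ has $j$ such copies, then
$$\xi_H^{(n)}m_\beta=m_{\beta\sqcup H}+j\operatorname{aut}(H)\,m_{\beta\setminus H}+E,\qquad\|E\|_2\to0 .$$
This is the recurrence of the polynomials $\mathrm{He}_j^H$. The scalars $\xi_H^{(n)}$ are tight, so induction gives
$$n^{-k}\big\|m(x)-m\big(x(\xi^{(n)})\big)\big\|_F^2\to0\quad\text{in probability}.$$

For each fixed vector $z$, Step 3 gives $\nu_k(m(x(z)))\to\mu_{x(z)}$ in probability. By (3.1), uniformly for $z,z'$ in a compact set,
$$d\big(\nu_k(m(x(z))),\,\nu_k(m(x(z')))\big)^3\le O_P(1)\,|z-z'|^2 .$$
So the convergence is uniform on compact sets, and $z\mapsto\mu_{x(z)}$ is continuous. Janson's theorem and (3.1) yield $\nu_k(m(x))\to\mu_{x(\xi)}$ in distribution. The same argument applies to $\nu_k^\pm$.

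Products of Hermite polynomials are linearly independent. If $x\ne0$, some coefficient of $x(z)$ is therefore a nonzero polynomial in $z$. Hence $\int t^2\,d\mu_{x(\xi)}=|x(\xi)|^2>0$ almost surely. ∎

### A4. Proofs of Theorem 3.2 and Corollary 3.3

Fix $k$ and a decomposition (2.6). If its sum is empty, then $M=R_k$ and part 1 is clear. Otherwise, Proposition 2.1 gives
$$\sigma_i(M)\le\|M-R_k\|=O_P(n^{\gamma_k+\varepsilon})\qquad\text{for }i>\operatorname{rank}R_k .\tag{A.4}$$

Let $\ell\ge k$ be the largest value of $s(\beta)$ among the shapes with $w(\beta)=\gamma_k$. Put
$$x=\sum_{s(\beta)=\ell,\ w(\beta)=\gamma_k}b_\beta\,\beta ,$$
a nonzero element of $\mathcal W_\ell$. We can write
$$n^{-\gamma_k}M=m(x)+E_1+E_2+n^{-\gamma_k}R_k .\tag{A.5}$$
Here $E_1$ is a combination of matrices $m_\beta$ with $s(\beta)<\ell$ and bounded coefficients. The matrix $E_2$ is a combination of matrices $m_\beta$ with coefficients $O(n^{-1/2})$.

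By (2.1), $n^{-\ell}\,\mathbb E\|E_1\|_F^2\to0$. By Proposition 2.1, $\|E_2\|\to0$ in probability. Also $\operatorname{rank}R_k=o(n^\ell)$. Thus (3.1) and Theorem 3.1 give
$$\nu_\ell(n^{-\gamma_k}M)\to\mu_{x(\xi)}\quad\text{in distribution},\tag{A.6}$$
and the limit is almost surely finite and nonzero. This has two consequences.

(a) For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, with probability at least $1-\varepsilon$ more than $\delta n^\ell$ singular values of $M$ exceed $\delta n^{\gamma_k}$.

(b) For every $t>0$, only $O_P(n^\ell)$ singular values of $M$ exceed $tn^{\gamma_k}$.

By (A.4) and (a), we have $\log\sigma_i(M)/\log n\to\gamma_k$ in probability whenever $i>\operatorname{rank}R_k$ and either $i=o(n^\ell)$ or $i=1$. This proves part 1. It also shows that the $\gamma_k$ depend only on $M$, that they are nonincreasing, and that $\gamma_k=\cdots=\gamma_\ell$.

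If $\gamma_k>\gamma_{k+1}$, it follows that $\ell=k$ and $x=x_k$. So (A.6) is part 2. For part 3, average (A.5) with its transpose. The error terms remain negligible, and the symmetric case of Theorem 3.1 applies.

Finally, $\gamma_{\ell+1}<\gamma_k$. Otherwise, (a) applied at level $\ell+1$ would contradict (b). For $M=M_\alpha$ and $k\le s(\alpha)$, no reduction is needed and $\ell=s(\alpha)$. This gives the first part of the corollary.

In the second part, the lower bound is (a). The upper bound is trivial if $k=\min(a,b)$, and otherwise it follows from $M=R_{k+1}$. ∎

### A5. Proof of Proposition 4.1

For $j\ge1$, let $w_j$ be the concatenation of $j$ alternating factors $\alpha,\alpha^T,\alpha,\dots$, in which only consecutive boundaries are shared. Each of the $g_U$ automorphisms permutes $U_\alpha$ and so defines an edgeless shape on $k$ vertices. Let $w_0$ be the average of these shapes. Then $w_0*\alpha=w_1$ and $\varphi(w_0)=g/g_U$, while $\varphi(w_j)=0$ for $j\ge1$.

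Multiply $w_j$, where $j\ge1$, by the next factor, and apply Lemma A.1. A gluing of the first kind gives $w_{j+1}$.

The last factor of $w_j$, with its left boundary removed, is an end $Z_0$ of $w_j$. This follows from irreducibility, as in the proof of that lemma. A gluing of the second kind has an end $Z$ that contains the right boundary of $w_j$, because the boundaries of $\alpha$ are disjoint. Since $Z_0$ also contains that boundary, $Z=Z_0$.

Such gluings therefore correspond to the automorphisms of the last factor that fix its right boundary pointwise and its left boundary as a set. For $j\ge2$ each of them gives $w_{j-1}$, and for $j=1$ their sum is $g_Uw_0$. So the product equals $w_{j+1}+c_jw_{j-1}$, where $c_j=g_U$ for odd $j$ and $c_j=g_V$ for even $j$.

The Dyck paths of length $2q$ with $r$ down-steps from odd height are counted by the Narayana numbers. By Proposition 2.2,
$$\int t^{2q}\,d\mu_\alpha=\varphi\big((\alpha*\alpha^T)^{*q}\big)=\frac g{g_U}\sum_{r=1}^q\frac1q\binom qr\binom q{r-1}g_U^{\,r}g_V^{\,q-r}.$$
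The sum is the $q$-th moment of the Marchenko–Pastur law with scale $g_U$ and ratio $g_V/g_U$. That law is compactly supported, and a change of variables gives the stated density. ∎

### A6. Proof of Proposition 4.2

Here $s(\alpha)=k$. The $2q$-th moment counts the coincidence patterns of Section A1 that have $k(q+1)$ labels and use every edge an even number of times. Equality holds in (A.1) for such a pattern. So each $S_t$ contains exactly one endpoint of each matching edge of block $t$.

Call the closed walk $u_i^1,v_i^1,u_i^2,\dots,v_i^q$ along the $i$-th matching edge *strand* $i$, with root $u_i^1$. We show by induction over the blocks that the strands traverse disjoint trees. Each step goes either to a new label or back to the parent of the current label.

This holds in the first block. Consider a block $t$ with $1<t<2q$. If $S_t$ contains the left endpoint of strand $i$, then its right endpoint has a new label.

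Let $F$ be the set of the remaining strands. For $i\in F$, the current label never occurs after block $t$, so it is not a root. The edge to its parent has occurred exactly once, because nonmatching edges join different trees. That edge must therefore occur in block $t$. So the parent is the right endpoint of some strand $j$ in this block. Its label is old, and hence $j\in F$.

The map $i\mapsto j$ is a permutation of $F$ along edges of the block. Since the perfect matching is unique, it is the identity. Thus each strand in $F$ returns to its parent.

Before the last block, each strand is at odd depth. The edge to its parent must occur in the last block, whose right boundary consists of the roots. So each strand returns to its own root.

Depth-first walks of length $2q$ on trees correspond bijectively to $NC(q)$. Strand $i$ corresponds to the partition $\pi_i$ that records the coincidences among $u_i^1,\dots,u_i^q$ (see Nica and Speicher, 2006). Conversely, any $\pi_1,\dots,\pi_k$ give a pattern with $k(q+1)$ labels in which all matching edges occur twice.

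It remains to consider an edge $u_iv_j$ with $i\ne j$. It is the only edge of $\alpha$ between these two strands. We need the closed walk $u_i^1,v_j^1,u_i^2,\dots,v_j^q$ to use every edge an even number of times.

If $\pi_j\le\pi_i$, this walk is obtained from strand $j$ by merging labels, so the condition holds.

Conversely, suppose that the condition holds, and let $a<b$ lie in one block of $\pi_j$. The labels $v_j^a,\dots,v_j^{b-1}$ occur nowhere else in strand $j$. So the subwalk from $u_i^a$ to $u_i^b$ uses each of its edges an even number of times, and it must be closed. Thus $a$ and $b$ lie in one block of $\pi_i$, which proves $\pi_j\le\pi_i$.

The patterns are therefore the order-preserving maps $P\to NC(q)$. There are at most $4^{kq}$ of them, so the support is compact. ∎

### A7. Proof of Proposition 4.3

Cut the star at its centre, and let $\lambda$ be the left part. At level one, (2.4) gives $\lambda*\lambda^T=\alpha$, while $\lambda^T*\lambda$ is the identity shape. By Proposition 2.2, all the moments (3.2) equal $|\alpha|^2=1$. So $\gamma_1=2$ and $\mu_\alpha=\delta_1$.

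Let $T$ be the matrix that exchanges the two entries of a pair. Let $\beta$ be the shape of type $(2,2)$ in which $u_1=v_1$ is isolated and $u_2,v_2$ are joined through one interior vertex. Formula (2.2) reads
$$M_\lambda M_\lambda^T=M_\alpha+(I+T)M_\beta(I+T)+(n-2)(I+T).$$
The left side has rank at most $n$. Since $v(\beta)=4$ and $s(\beta)=2$, we obtain $\gamma_2=1$.

Let $X=(\chi_{ij}/\sqrt n)$, with zero diagonal. The matrix $n^{-1}M_\beta$ differs from the restriction of $I\otimes(X^2-I)$ to distinct pairs by a matrix of squared Frobenius norm $O(n)$. Adding the $n$ diagonal pairs is a change of rank $O(n)$. Up to such negligible terms, $n^{-1}M_\alpha$ equals
$$(I+T)\big(I-X^2\otimes I-I\otimes X^2\big).$$
This matrix vanishes on antisymmetric tensors. On symmetric tensors, its eigenvalues are $2(1-\lambda_i(X)^2-\lambda_j(X)^2)$ for $i\le j$. Wigner's semicircle law gives the result. ∎
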